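\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Hr}{\mathfrak{H}_{r,\infty}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Full dimensional KAM tori: a short proof]{A Short Proof of the Existence and Stability of Full Dimensional KAM tori for the Nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37K55, 37J40; Secondary 35B35, 35Q55}
\keywords{Full dimensional tori; long time stability; reversible systems; NLS equation}

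\begin{abstract}
We give a short, self-contained proof of the theorem of Cong, Liu, Shi and Yuan on the existence, linear stability and long time stability of Bourgain's full dimensional tori for the quintic Schr\"odinger equation on the circle. One iteration on power series yields all the assertions, with a longer stability time.
\end{abstract}

\maketitle

\section{Introduction and main results}

For a nearly integrable Hamiltonian $H_0(I)+\epsilon H_1(\varphi,I)$ on $\mathbb{T}^n\times\R^n$ with $H_0$ non-degenerate, the classical KAM theorem \cite{K,A} says that the Diophantine tori survive when $\epsilon$ is small. Kuksin \cite{Kuk} and Wayne \cite{W} carried the theory over to finite dimensional tori of Hamiltonian PDEs. Infinite dimensional tori were first reached by adding modes successively \cite{B96,P}, which forces a very fast decay of the amplitudes. Bourgain \cite{B05} treated all the modes of the quintic Schr\"odinger equation at once and obtained amplitudes of size $e^{-r\sqrt{|n|}}$. Cong, Liu, Shi and Yuan \cite{CLSY} extended this to $e^{-r|n|^\theta}$, $0<\theta<1$, and showed that the tori are stable for a long time.

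The proof in \cite{CLSY} has two stages. The first is an infinite sequence of symplectic transformations. At each step the Hamiltonian is split according to its order of vanishing on the torus, and the frequencies are restored by an inverse function theorem. The second stage is a Birkhoff normal form of high order around the torus.

The closest later work is that of Biasco, Massetti and Procesi \cite{BMP}. They simplified and generalized the first stage by means of majorant norms and a counterterm theorem. The splitting and the symplectic iteration remain, and stability, for polynomially long times, is a separate step. Corsi, Gentile and Procesi \cite{CGP} gave another existence proof, by tree expansions and renormalization. For further developments see \cite{C} (slower decay), \cite{BCGP} (measure of the set of tori) and \cite{BGR,BP} (no external parameters). The present paper answers the following question affirmatively.

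\vskip8pt
{\it Can the tori and their stability be obtained together, from a single elementary iteration?}
\vskip8pt

The equation under study is
\begin{equation}\label{nls}
\ii u_t-u_{xx}+Mu+\epsilon|u|^4u=0,\qquad x\in\mathbb{T},
\end{equation}
where $M$ multiplies the $n$-th Fourier coefficient $q_n$ of $u$ by $V_n\in[-1,1]$. Equivalently,
\begin{equation}\label{ode}
\begin{gathered}
\dot q_n=\ii\big((n^2+V_n)q_n+\epsilon P_n(q,\bar q)\big),\\
P_n(q,\bar q)=\sum_{n_1-n_2+n_3-n_4+n_5=n}q_{n_1}\bar q_{n_2}q_{n_3}\bar q_{n_4}q_{n_5}.
\end{gathered}
\end{equation}
Put $\br n=\max\{1,|n|\}$ and $\ell^\infty=\ell^\infty(\Z,\R)$. The phase space $\Hr$ consists of the complex sequences with
\[
\|q\|_{r,\infty}=\sup_n|q_n|e^{r\br n^\theta}<\infty.
\]
A solution is a locally bounded curve in $\Hr$ whose coordinates are $C^1$ and satisfy \eqref{ode}. Products of sequences are taken entry by entry. As in \cite{B05,CLSY}, we call $\omega\in[-1,1]^\Z$ Diophantine with constant $\gamma>0$ if
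\begin{equation}\label{dio}
\dist(l\cdot\omega,\Z)\geq\gamma\prod_{j\in\Z}\big(1+l_j^2\br j^4\big)^{-1}
\end{equation}
for every finitely supported $l\in\Z^\Z\setminus\{0\}$. Set
\[
\Omega_n=n^2+\omega_n,\qquad
\mathcal T=\big\{z\in\Hr:\ |z_n|=\tfrac34e^{-r\br n^\theta}\text{ for all }n\big\}.
\]

\begin{theorem}\label{main}
Let $0<\theta<1$ and $r>0$, and let $\omega$ be Diophantine with constant $\gamma$ and $\sup_n|\omega_n|<1$. For every sufficiently small $\epsilon>0$ there are $V\in[-1,1]^\Z$ and a real analytic, bi-Lipschitz embedding $U:\mathcal T\to\Hr$ whose image $\mathfrak T$ is invariant under \eqref{ode} and has the following properties.
\begin{itemize}
\item[(1)] Every $q\in\mathfrak T$ satisfies $\frac12e^{-r\br n^\theta}\leq|q_n|\leq e^{-r\br n^\theta}$ for all $n$.
\item[(2)] The frequency vector is $\Omega$: for each $z\in\mathcal T$, the curve $U(e^{\ii\Omega t}z)$ is a solution.
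\item[(3)] $\mathfrak T$ is linearly stable. Namely, there are a bounded operator $B$ on $\ell^\infty$ and real linear isomorphisms $\Theta(z):\ell^\infty\times\ell^\infty\to\Hr$, bounded together with their inverses uniformly in $z\in\mathcal T$, such that the substitution $\Theta(e^{\ii\Omega t}z)(\phi,J)$ turns the linearization of \eqref{ode} along $U(e^{\ii\Omega t}z)$ into
\begin{equation}\label{lin}
\dot\phi=BJ,\qquad \dot J=0.
\end{equation}
The tangent space of $\mathfrak T$ corresponds to $J=0$.
\item[(4)] There are $c,\tau_0>0$, depending only on $\theta,r,\gamma$, such that for $0<\tau\leq\tau_0$ every solution with $\dist(q(0),\mathfrak T)\leq\tau$ in $\Hr$ satisfies
\begin{equation}\label{time}
\dist(q(t),\mathfrak T)\leq2\tau\quad\text{for}\quad
|t|\leq\exp\bigg(c\Big(\frac{|\ln\tau|}{\ln|\ln\tau|}\Big)^{1+\theta}\bigg),
\end{equation}
and in particular for $|t|\leq\tau^{-\frac14|\ln\tau|^{\theta/10}+1}$.
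\end{itemize}
\end{theorem}

\begin{remark}
With the last time bound, this is Theorem 1.1 of \cite{CLSY}. Linear stability there refers to a normal form of order two, whose linearization is \eqref{lin} with a time dependent $B$. Here $B$ is constant.
\end{remark}

\begin{remark}
The proof rests on three choices.

First, $V$ becomes a coordinate, with $\dot V=0$. Since \eqref{ode} is reversible, all resonant terms can then be removed. The normal form therefore never changes, and there is no splitting by order of vanishing and no readjustment of frequencies.

Second, we solve directly for the conjugating map, by additive corrections. The only compositions are substitutions into a fixed quintic polynomial. No Lie series or symplectic transformations occur.

Third, each step solves the equation exactly up to twice the previous weight, so convergence reduces to a linear recursion. The $s$-th approximation is a chart on a whole neighborhood of the torus, and this gives (4) without a Birkhoff normal form.

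Sections \ref{s2}--\ref{s7} quote nothing beyond Cauchy's estimate, the contraction principle and Gronwall's inequality.
\end{remark}

\begin{remark}
The ingredients have the following sources. Lemma \ref{weight} and the argument in the Appendix are versions of Bourgain's two arithmetic lemmas \cite{B05}, extended to all $\theta$ in \cite{CLSY}. Majorant norms were brought to this problem in \cite{BMP}, and the limit map below is a power series with counterterms like that of \cite{CGP}. Counterterms, and reversibility as a substitute for the Hamiltonian structure, go back to Moser \cite{M}. In finite dimension, frequencies serve as additional variables in \cite{EFK,GvS}. The form of the Newton correction is that of \cite{Z,LGJV}. Doubling the order of a formal solution is classical \cite{Br}; see also \cite{CCL,GvS}. Stability estimates from an interrupted KAM iteration appear in \cite{DG}. The contribution of this paper is to combine these devices into one scheme, graded by Bourgain's weight, which proves (1)--(4) together.
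\end{remark}

\section{The Norm of the Vector Field}\label{s2}

From now on, $C$ denotes positive constants that depend only on $\theta,r,\gamma$, and the space variable is no longer used. We write $z=q$, $w=V-\omega$ and $x=(z,\bar z,w)$. The coordinates of $x$ are
\[
x_{n,1}=z_n,\qquad x_{n,-1}=\bar z_n,\qquad x_{n,0}=w_n,
\]
and in power series they are independent variables. Equation \eqref{ode}, its conjugate and $\dot w=0$ form the system
\begin{equation}\label{ext}
\dot x=\ii X(x),\qquad X=N+\epsilon P,\qquad N=A+N_2,
\end{equation}
where
\[
A_{n,\sigma}=\sigma\Omega_nx_{n,\sigma},\qquad
(N_2)_{n,\sigma}=\sigma w_nx_{n,\sigma},\qquad
P=\big(P_n(z,\bar z),-P_n(\bar z,z),0\big)_{n\in\Z}.
\]

Consider a monomial
\begin{equation}\label{mon}
\mathcal M=x_{n_1,\sigma_1}\cdots x_{n_p,\sigma_p}\,w_{j_1}\cdots w_{j_m},
\qquad \sigma_i=\pm1,\quad \br{n_1}\geq\dots\geq\br{n_p},
\end{equation}
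placed in the component $(n,\sigma)$ of a vector. Its \emph{weight} $d$ and its \emph{harmonic} $l$ are
\[
d=\sum_{i=1}^p\br{n_i}^\theta-|\sigma|\br n^\theta,\qquad
l=\sum_{i=1}^p\sigma_i\mathbf e_{n_i}-\sigma\mathbf e_n,
\]
where the $\mathbf e_j$ are the unit vectors of $\Z^\Z$. The monomial is \emph{admissible} if $\sum_jl_j=\sum_jjl_j=0$. A \emph{field} is a vector $Y=(Y_{n,\sigma})$ of formal series of admissible monomials with \emph{real} coefficients $Y_{n,\sigma;\mathcal M}$. Examples are $\id$, $N$ and $P$.

\begin{lemma}\label{weight}
Every admissible monomial satisfies $d\geq(1-\theta)\sum_{i\geq2}\br{n_i}^\theta\geq0$.
\end{lemma}

\begin{proof}
This is clear if $\sigma=0$. Otherwise admissibility gives $p\geq1$ and $\br n\leq\sum_i\br{n_i}$. By concavity,
\[
\br n^\theta\leq\br{n_1}^\theta+\theta\br{n_1}^{\theta-1}\sum_{i\geq2}\br{n_i}
\leq\br{n_1}^\theta+\theta\sum_{i\geq2}\br{n_i}^\theta.\qedhere
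\]
\end{proof}

We use two operations on fields: the derivative $DY\,W=\sum_{n,\sigma}W_{n,\sigma}\,\partial Y/\partial x_{n,\sigma}$, and the substitution of fields into the polynomials $N$ and $P$. Both replace a factor $x_{n,\sigma}$ by a monomial taken from a component $(n,\sigma)$. Hence \emph{weights add and harmonics add} under both operations, and admissibility is preserved.

Let $\iota(z,\bar z,w)=(\bar z,z,w)$. A field is \emph{even} if $Y\circ\iota=\iota\circ Y$, and \emph{odd} if $Y\circ\iota=-\iota\circ Y$. The fields $A,N_2,P$ are odd, which expresses the reversibility of \eqref{ext}. If $Y$ is even, then $N_2(Y)$ and $P(Y)$ are odd, and $DY\,W$ has the parity of $W$.

\begin{definition}
For $\rho\geq r/4$ and $0<\delta\leq1$, set
\begin{align*}
\|Y\|_{\rho,\delta}&=\sup_{n,\sigma}\sum_{\mathcal M}|Y_{n,\sigma;\mathcal M}|\,e^{-\rho d}\delta^m,\\
\|Y\|^+_{\rho,\delta}&=\sup_{n,\sigma}\sum_{\mathcal M}\Big(1+p+\frac m\delta\Big)|Y_{n,\sigma;\mathcal M}|\,e^{-\rho d}\delta^m.
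\end{align*}
\end{definition}

\begin{lemma}\label{norms}
{\rm(a)} If all weights of $Y$ are at least $L$, and $\rho'\geq\rho$, $\delta'\leq\delta$, then
\[
\|Y\|_{\rho',\delta'}\leq e^{-(\rho'-\rho)L}\|Y\|_{\rho,\delta},
\]
and likewise for $\|\cdot\|^+$. One may always take $L=0$.

{\rm(b)} With the same indices $\rho,\delta$ in every norm,
\[
\|DY\,W\|\leq\|Y\|^+\|W\|,\qquad\|N_2(Y)\|\leq\|Y\|^2,\qquad\|P(Y)\|\leq C\|Y\|^5.
\]
\end{lemma}

\begin{proof}
Part (a) follows from the definition and Lemma \ref{weight}. For a scalar series $f$, let $[f]$ be the sum of the absolute values of its terms at the point $z_j=\bar z_j=e^{-\rho\br j^\theta}$, $w_j=\delta$. Then $[fg]\leq[f][g]$ and
\[
\|Y\|=\sup_{n,\sigma}e^{\rho|\sigma|\br n^\theta}[Y_{n,\sigma}].
\]
This gives the bound for $N_2$. Replacing one factor of \eqref{mon} by the corresponding component of $W$ multiplies $[\mathcal M]$ by at most $\|W\|$ for the first $p$ factors, and by at most $\|W\|/\delta$ for the last $m$. This gives the bound for $DY\,W$.

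Finally, $\|P(Y)\|\leq\|Y\|^5\sup_n\sum e^{-\rho d}$, where the sum runs over the terms of $P_n$. Such a term is determined by the position of a largest index and by the other four indices. By Lemma \ref{weight}, the sum is at most $5\big(\sum_je^{-(1-\theta)r\br j^\theta/4}\big)^4$.
\end{proof}

Let $\mathcal Z_\C=\Hr\times\Hr\times\ell^\infty(\Z,\C)$, with the maximum norm $|\cdot|$. A field with $\|Y\|_{r,\delta}<\infty$ defines a holomorphic map
\begin{equation}\label{poly}
Y:\ \{\|z\|_{r,\infty}<1,\ \|\bar z\|_{r,\infty}<1,\ \|w\|_\infty<\delta\}\longrightarrow\mathcal Z_\C.
\end{equation}
This map is bounded by $\|Y\|_{r,\delta}$, and its derivative by $\|Y\|^+_{r,\delta}$. We identify $\mathcal Z=\Hr\times\ell^\infty$ with the set of points at which $\iota x$ is the complex conjugate of $x$. Since coefficients are real, even fields send points of $\mathcal Z$ to $\mathcal Z$.

\section{The Homological Equation}

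\subsection{Derivation of the homological equation}
We look for $K=\id+Y$, with $Y$ even, that carries the orbits of $\ii N$ to orbits of $\ii X$. The error is the odd field
\begin{equation}\label{err}
E(Y)=X(K)-DK\,N=Q(Y)-\mathcal LY,
\end{equation}
where
\[
Q(Y)=N_2(Y)+\epsilon P(\id+Y),\qquad \mathcal LY=DY\,N-DN\,Y.
\]
Write $E=E(Y)$ and take a correction of the form $F=DK\,W$. The chain rule gives
\begin{align*}
DE\,W&=DX(K)F-D^2K(N,W)-DK\,DN\,W,\\
DF\,N&=D^2K(W,N)+DK\,DW\,N.
\end{align*}
Thus $DX(K)F-DF\,N=DE\,W-DK\,\mathcal LW$, and so
\begin{equation}\label{newton}
E(Y+F)=E-DK\,\mathcal LW+DE\,W+\mathcal R,
\end{equation}
where $\mathcal R=X(K+F)-X(K)-DX(K)F$ is at least quadratic in $F$. This leads to the homological equation $\mathcal LW=(DK)^{-1}E$.

A direct computation shows that $\mathcal L=\Delta-S$, where $\Delta$ multiplies each monomial by $l\cdot(\Omega+w)$, and
\[
(SW)_{n,\sigma}=\sigma x_{n,\sigma}W_{n,0}.
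\]
Both operators preserve weights and harmonics, and both reverse parity. Moreover,
\[
\Delta S=S\Delta,\qquad S^2=0,\qquad \|SW\|_{\rho,\delta}\leq\|W\|_{\rho,\delta}.
\]

\subsection{The solution of the homological equation}
For integers $s\geq0$, put
\begin{equation}\label{par}
L_s=(1-\theta)2^s,\qquad \delta_s=\exp\big(-C_0(s+1)2^{s/(1+\theta)}\big).
\end{equation}
The constant $C_0\geq2$ is fixed by the next lemma, which is proved in the Appendix. Note that $\delta_0<1/4$ and $2\delta_{s+1}\leq\delta_s$.

\begin{lemma}\label{div}
If $C_0=C_0(\theta,\gamma)$ is large enough, then every admissible monomial of weight $d<L_s$ satisfies
\[
1+p\leq\delta_s^{-1},\qquad |l\cdot\Omega|\geq4\delta_s|l|_1,
\]
where $|l|_1=\sum_j|l_j|$.
\end{lemma}

\begin{lemma}\label{hom}
Let $\delta=\delta_{s+1}$, and let $G$ be an odd field with weights in $[L_s,L_{s+1})$ and $\|G\|_{\rho,2\delta}<\infty$. Then $\mathcal LW=G$ has an even solution with weights in the same interval, and
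\[
\|W\|_{\rho,2\delta}\leq\delta^{-2}\|G\|_{\rho,2\delta}.
\]
\end{lemma}

\begin{proof}
Write $G=G^0+G^1$, where $G^0$ collects the monomials with $l=0$. Both parts are odd.

The component $G^0_{n,0}$ depends only on $w$ and on the products $z_j\bar z_j$. It is therefore unchanged by $\iota$, and oddness forces it to vanish. Similarly, $G^0_{n,1}=z_ng_n$, where $g_n$ depends only on $w$ and the $z_j\bar z_j$, and oddness gives $G^0_{n,-1}=-\bar z_ng_n$. The even field $W^0=(0,0,-g_n)_{n\in\Z}$ thus satisfies $\mathcal LW^0=-SW^0=G^0$. It has the same weights and the same norm as $G^0$.

For a monomial of $G^1$, expand $(l\cdot\Omega+l\cdot w)^{-1}$ as a geometric series in $w$. By Lemma \ref{div}, the sum of the absolute values of its terms at $w_j=2\delta$ is at most
\[
\big(|l\cdot\Omega|-2\delta|l|_1\big)^{-1}\leq(2\delta)^{-1}.
\]
So $W^1=(\Delta^{-1}+\Delta^{-2}S)G^1$ is a well defined even field, and $\mathcal LW^1=G^1$ because $S^2=0$. Take $W=W^0+W^1$ and use $1+(2\delta)^{-1}+(2\delta)^{-2}\leq\delta^{-2}$.
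\end{proof}

\section{The new approximation}

Set
\[
\rho_s=\frac r2-\frac r{4(s+1)},\qquad
\|\cdot\|_s=\|\cdot\|_{\rho_s,\delta_s},\qquad
\|\cdot\|^+_s=\|\cdot\|^+_{\rho_s,\delta_s}.
\]
An \emph{approximation of order $s$} is an even field $Y$ with $\|Y\|_s^+<\infty$ such that all weights of $Y$ are less than $L_s$ and all weights of $E(Y)$ are at least $L_s$.

\begin{lemma}\label{step}
Let $Y$ be an approximation of order $s$ with $\epsilon+\|Y\|^+_s\leq\kappa\leq1/2$. Then $\|E(Y)\|_s\leq C\kappa$. Moreover, there is a field $F$ with weights in $[L_s,L_{s+1})$ such that $Y+F$ is an approximation of order $s+1$, and
\[
\|F\|^+_{s+1}\leq b_s\kappa,\qquad
b_s=C\delta_{s+1}^{-3}\,e^{-(\rho_{s+1}-\rho_s)L_s}.
\]
\end{lemma}

\begin{proof}
Write $K=\id+Y$, $E=E(Y)$ and $\delta=\delta_{s+1}$. Let $\Pi$ delete all monomials of weight at least $L_{s+1}=2L_s$.

\textbf{Step 1. The size of the correction.}
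Since $\mathcal L$ preserves weights, \eqref{err} shows that $\mathcal LY$ is the part of $Q(Y)$ with weights less than $L_s$, and that $E$ is the remaining part. By Lemma \ref{norms}(b) and $\|\id\|_s=1$,
\[
\|E\|_s\leq\|Q(Y)\|_s\leq\kappa^2+C\epsilon(1+\kappa)^5\leq C\kappa.
\]
As $\|Y\|_s^+\leq1/2$, the Neumann series $G=\sum_{j\geq0}(-DY)^jE$ converges, with $\|G\|_s\leq2\|E\|_s$ and $DK\,G=E$. The field $G$ is odd and its weights are at least $L_s$.

Let $W$ be the solution of $\mathcal LW=\Pi G$ from Lemma \ref{hom}, and put $F=\Pi(DK\,W)$. Then $F$ is even, its weights lie in $[L_s,L_{s+1})$, and
\[
\|F\|_{\rho_s,2\delta}\leq\tfrac32\|W\|_{\rho_s,2\delta}\leq C\delta^{-2}\kappa.
\]
By Lemma \ref{div}, the monomials of $F$ satisfy $1+p+m/\delta\leq(1+m)/\delta\leq2^m/\delta$. Hence
\[
\|F\|^+_{\rho_s,\delta}\leq\delta^{-1}\|F\|_{\rho_s,2\delta}\leq C\delta^{-3}\kappa.
\]
Passing from $\rho_s$ to $\rho_{s+1}$ by Lemma \ref{norms}(a) gives the stated bound.

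\textbf{Step 2. The new error.}
We compute modulo weights at least $2L_s$, which is allowed because weights are nonnegative and additive. Each component of a field is then a polynomial in finitely many $z_j,\bar z_j$, so it involves only finitely many of the factors $\Omega_j$ coming from $N$. Its coefficients are series in $w$. For $K,E,W$ and $F$ these converge absolutely at radius $2\delta$, so their derivatives converge absolutely at radius $\delta$. This justifies the computation that led to \eqref{newton}.

The terms $DE\,W$ and $\mathcal R$ in \eqref{newton} each contain two factors of weight at least $L_s$. Since $F\equiv DK\,W$ and $\mathcal LW\equiv G$, we conclude that
\[
E(Y+F)\equiv E-DK\,G=0.\qedhere
\]
\end{proof}

\section{Iteration and Convergence}

By \eqref{par},
\[
\ln b_s=\ln C+3C_0(s+2)2^{(s+1)/(1+\theta)}-\frac{r(1-\theta)2^s}{4(s+1)(s+2)}.
\]
The last term dominates, so $C_*=\prod_{s\geq0}(1+b_s)$ is finite. It depends only on $\theta,r,\gamma$. We assume that
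\begin{equation}\label{small}
C_*\epsilon\leq\min\Big\{\frac1{10},\ 1-\sup_n|\omega_n|\Big\},
\end{equation}
and we put $\eta_s=e^{-rL_s/2}$.

\begin{lemma}\label{iter}
There are approximations $Y_s$ of every order $s\geq0$ such that, for all $s'\geq s$,
\[
\|Y_s\|^+_{r,\delta_s}\leq C_*\epsilon,\qquad
\|E(Y_s)\|_{r,\delta_s}\leq C\epsilon\eta_s,\qquad
\|Y_{s'}-Y_s\|^+_{r,\delta_{s'}}\leq\eta_s.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{weight}, the weights of $E(0)=\epsilon P$ are at least $L_0$, so we may take $Y_0=0$. Let $\kappa_s=\epsilon\prod_{j<s}(1+b_j)\leq C_*\epsilon$. By induction, Lemma \ref{step} gives $Y_{s+1}=Y_s+F_s$ with
\[
\epsilon+\|Y_s\|_s^+\leq\kappa_s,\qquad
\|E(Y_s)\|_s\leq C\kappa_s,\qquad
\|F_s\|^+_{s+1}\leq b_s\kappa_s=\kappa_{s+1}-\kappa_s.
\]
Now apply Lemma \ref{norms}(a) with $\rho'=r$. Every $\rho_j$ is at most $r/2$, and $E(Y_s)$ and the $F_j$ with $j\geq s$ have weights at least $L_s$. Their norms therefore gain the factor $\eta_s$. Summing over $s\leq j<s'$ gives the last estimate.
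\end{proof}

Write $K_s=\id+Y_s$, $E_s=E(Y_s)$ and
\[
\mathcal D_s=\{(z,w)\in\mathcal Z:\ \|z\|_{r,\infty}<1,\ \|w\|_\infty<\delta_s\}.
\]
The map $Y_s:\mathcal D_s\to\mathcal Z$ is bounded by $\frac1{10}$ and is $\frac1{10}$-Lipschitz. The flow of $\ii N$ is
\[
\Phi_t(z,w)=(e^{\ii(\Omega+w)t}z,w),
\]
and it preserves $\mathcal D_s$. For fixed $w$, each component of $K_s$ is a polynomial in finitely many $z_j,\bar z_j$. Thus \eqref{err} gives, in each coordinate,
\begin{equation}\label{orbit}
\frac{\mathrm d}{\mathrm dt}K_s(\Phi_tx)=\ii X\big(K_s(\Phi_tx)\big)-\ii E_s(\Phi_tx),\qquad x\in\mathcal D_s.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(1)--(3)}]
By Lemma \ref{iter}, $K_s$ and $DK_s$ converge uniformly on the slice $w=0$ of the domain in \eqref{poly}. At a real point $(z,0)$, denote the limits by $K_*(z)=(U(z),v(z))$ and $\Gamma(z)$. Then
\begin{equation}\label{limit}
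|K_*(z)-K_s(z,0)|\leq\eta_s,\qquad \|\Gamma(z)-I\|_{\mathcal Z\to\mathcal Z}\leq\tfrac1{10}.
\end{equation}
On the unit ball, $U-\id$ is real analytic, bounded by $\frac1{10}$ and $\frac1{10}$-Lipschitz. So $U$ is a bi-Lipschitz embedding, and (1) holds for $\mathfrak T=U(\mathcal T)$.

The $w$-components of $Q(Y_s)$ and $SY_s$ vanish. Since $\mathcal LY_s$ is a part of $Q(Y_s)$, the $w$-components of $\Delta Y_s$ vanish too. As $l\cdot\Omega\neq0$ for $l\neq0$, it follows that
\begin{equation}\label{actions}
\text{the $w$-component of $K_s$ depends only on $w$ and the $|z_j|^2$.}
\end{equation}
Hence $v$ is constant on $\mathcal T$, and $\|v\|_\infty\leq C_*\epsilon$. We set $V=\omega+v$, which lies in $[-1,1]^\Z$ by \eqref{small}. Take $x=(z,0)$ with $z\in\mathcal T$, integrate \eqref{orbit} in time and let $s\to\infty$. This proves (2) and the invariance of $\mathfrak T$.

For (3), put $z(t)=e^{\ii\Omega t}z$ and let $\phi,J,\mu\in\ell^\infty$. Differentiate the integrated form of \eqref{orbit} at $x=(z,0)$ in the direction $(z(J+\ii\phi),\mu)$. By Cauchy's estimate, $\|DE_s\|\leq C\eta_s/\delta_s$ on $\mathcal T\times\{0\}$, and this bound tends to zero. In the limit we find that
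\begin{equation}\label{var}
\Gamma(z(t))\Big(z(t)\big(J+\ii(\phi+t\mu)\big),\ \mu\Big)
\end{equation}
solves the linearization of \eqref{ext} along $K_*(z(t))$.

By \eqref{actions}, the $w$-component of \eqref{var} equals $\Gamma_1J+\Gamma_2\mu$, where the bounded operators $\Gamma_1,\Gamma_2$ do not depend on the point of $\mathcal T$. By \eqref{limit}, $\Gamma_2$ is invertible. So the $w$-component vanishes exactly when $\mu=BJ$, with $B=-\Gamma_2^{-1}\Gamma_1$. In that case \eqref{var} solves the linearization of \eqref{ode} with $V$ fixed. Define $\Theta$ by
\[
\big(\Theta(z)(\phi,J),\,0\big)=\Gamma(z)\big(z(J+\ii\phi),\,BJ\big).
\]
The map $(\phi,J)\mapsto z(J+\ii\phi)$ is an isomorphism onto $\Hr$, and $\Gamma(z)$ is an automorphism of $\mathcal Z$, both with uniform bounds. Hence $\Theta(z)$ is an isomorphism onto $\Hr$ with uniform bounds. By \eqref{var}, the solutions of the linearized equation are the curves $\Theta(z(t))(\phi+tBJ,J)$, which is \eqref{lin}. Finally, the vectors $\Theta(z)(\phi,0)=DU(z)(\ii\phi z)$ are exactly the tangent vectors of $\mathfrak T$.
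\end{proof}

\section{Long time stability of the torus}

We follow a solution in the chart $K_s$, one unit of time after another. Let
\[
\nu(z,w)=\max\Big\{\sup_n\Big||z_n|e^{r\br n^\theta}-\tfrac34\Big|,\ \|w\|_\infty\Big\}
\]
be the distance in $\mathcal Z$ from $(z,w)$ to $\mathcal T\times\{0\}$. It is invariant under $\Phi_t$, and $\{\nu<\delta_s\}\subset\mathcal D_s$.

\begin{lemma}\label{unit}
If $\epsilon$ is small enough, the following hold for all $s\geq0$ and $x\in\mathcal D_s$.

{\rm(a)} The solution $y(t)$ of \eqref{ext} with $y(0)=K_s(x)$ exists for $|t|\leq1$, and there $|y(t)-K_s(\Phi_tx)|\leq\eta_s$.

{\rm(b)} Suppose that $y\in\mathcal Z$, $|y-K_s(x)|\leq\beta$ and $\nu(x)+\frac{10}9\beta<\delta_s$. Then $y=K_s(x')$ for some $x'$ with $\nu(x')\leq\nu(x)+\frac{10}9\beta$.
\end{lemma}

\begin{proof}
(a) The maps $e^{\ii tA}$ are isometries of $\mathcal Z$. By Lemma \ref{norms}(b) with $Y=\id$, the polynomial $\ii(N_2+\epsilon P)$ is bounded, hence Lipschitz, on bounded subsets of $\mathcal Z$. Duhamel's formula, with the integral taken in each coordinate, shows that solutions exist, are unique, and continue as long as they stay bounded.

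Since $|K_s(\Phi_tx)|\leq\frac{11}{10}$, we may compare $y(t)$ with \eqref{orbit}. Lemma \ref{iter} and Gronwall's inequality give $|y(t)-K_s(\Phi_tx)|\leq C\epsilon\eta_s$ for $|t|\leq1$, as long as $|y|\leq3$. If $C\epsilon\leq1$, this estimate itself keeps $|y|$ below $3$, and (a) follows.

(b) The closed ball with center $x$ and radius $\frac{10}9\beta$ lies in $\mathcal D_s$. The map $x'\mapsto y-Y_s(x')$ is a $\frac1{10}$-contraction of this ball into itself. Its fixed point is the required $x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(4)}]
For $2\tau\leq\delta_0$, choose $s$ with
\begin{equation}\label{choice}
\delta_{s+1}<2\tau\leq\delta_s.
\end{equation}
Let $y(t)=(q(t),V-\omega)$, and let $k\geq0$ be an integer with $(k+2)\eta_s\leq\tau/3$. We claim that for $|t|\leq k$ the solution exists and has the form
\begin{equation}\label{claim}
y(t)=K_s(x_t),\qquad \nu(x_t)\leq\tfrac{10}9\big(\tau+(k+2)\eta_s\big).
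\end{equation}
The right side is less than $\frac32\tau<\delta_s$, so Lemma \ref{unit}(b) applies each time it is used below.

By hypothesis and \eqref{limit}, some $z\in\mathcal T$ satisfies $|y(0)-K_s(z,0)|\leq\tau+2\eta_s$. Lemma \ref{unit}(b) then gives \eqref{claim} for $k=0$. To pass from $k-1$ to $k$, let $|t|\leq k-1$ and $|t'|\leq1$. By Lemma \ref{unit}(a), $y(t+t')$ is within $\eta_s$ of $K_s(\Phi_{t'}x_t)$. Since $\nu(\Phi_{t'}x_t)=\nu(x_t)$, Lemma \ref{unit}(b) with $\beta=\eta_s$ completes the induction.

The map $K_s$ is $\frac{11}{10}$-Lipschitz, and $\eta_s\leq\tau/6$. So \eqref{claim} and \eqref{limit} yield
\begin{equation}\label{final}
\dist(q(t),\mathfrak T)\leq\frac{11}{10}\cdot\frac32\,\tau+\eta_s<2\tau
\qquad\text{for}\quad|t|\leq\frac{\tau}{3\eta_s}-3.
\end{equation}

It remains to estimate this time. Put $\Lambda=|\ln\tau|$. By \eqref{par} and \eqref{choice},
\[
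2^{s/(1+\theta)}\leq\Lambda\leq C(s+2)2^{s/(1+\theta)}.
\]
The first inequality gives $s\leq3\ln\Lambda$. For large $\Lambda$, the second then gives $2^s\geq C^{-1}(\Lambda/\ln\Lambda)^{1+\theta}$. Since
\[
\tau/\eta_s=\exp\big(r(1-\theta)2^{s-1}-\Lambda\big),
\]
\eqref{final} implies \eqref{time} for $\tau\leq\tau_0$, with $c$ and $\tau_0$ depending only on $\theta,r,\gamma$. Lastly, $c(\Lambda/\ln\Lambda)^{1+\theta}\geq\frac14\Lambda^{1+\theta/10}$ for large $\Lambda$. After decreasing $\tau_0$, this gives the last assertion of (4).
\end{proof}

\section{Appendix}\label{s7}

\begin{proof}[Proof of Lemma \ref{div}]
Put $\lambda=2^s$. By Lemma \ref{weight},
\begin{equation}\label{low}
\sum_{i\geq2}\br{n_i}^\theta<\lambda,\qquad\text{and hence}\qquad
\sum_{i\geq2}\br{n_i}^2\leq\lambda^{2/\theta}.
\end{equation}
In particular $p\leq\lambda$, so $|l|_1\leq1+p\leq2\lambda\leq\delta_s^{-1}$. It remains to prove that $|l\cdot\Omega|\geq8\lambda\delta_s$ when $l\neq0$. In this case $p\geq1$. For large $C_0$ we have $8\lambda\delta_s\leq1$, so we may assume that $|l\cdot\Omega|\leq1$.

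\textbf{Step 1. The support of $l$ is small.}
If distinct integers $j$ are listed by increasing absolute value, the $i$-th one has $\br j\geq i/3$. So if $n_2,\dots,n_p$ take $k$ distinct values, \eqref{low} gives
\[
\lambda\geq\sum_{i=1}^k(i/3)^\theta\geq k^{1+\theta}/6.
\]
Therefore $l$ has at most $k+2\leq8\lambda^{1/(1+\theta)}$ nonzero entries.

\textbf{Step 2. The support of $l$ lies in $[-R,R]$, where $R=5\lambda^{2/\theta}$.}
For $n_2,\dots,n_p$ this follows from \eqref{low}, so only $l'=\sigma_1\mathbf e_{n_1}-\sigma\mathbf e_n$ needs attention. We have $|\sum_jl_jj^2|\leq1+|l|_1\leq3\lambda$ and $\sum_jl_jj=0$. Together with \eqref{low}, these give
\[
|\sigma_1n_1^2-\sigma n^2|\leq R,\qquad |\sigma_1n_1-\sigma n|\leq R.
\]
If $\sigma\neq\sigma_1$, the first inequality reads $n_1^2+|\sigma|n^2\leq R$. If $\sigma=\sigma_1$ and $n=n_1$, then $l'=0$. If $\sigma=\sigma_1$ and $n\neq n_1$, then $|n_1-n|\leq R$ and $|n_1+n|\leq|n_1^2-n^2|\leq R$. In each case $l'$ is supported in $[-R,R]$.

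By the two steps, the bound $|l_j|\leq R$ and \eqref{dio},
\[
|l\cdot\Omega|\geq\dist(l\cdot\omega,\Z)\geq\gamma\,(1+R^6)^{-8\lambda^{1/(1+\theta)}}.
\]
Since $\ln(1+R^6)\leq C(\theta)(s+1)$, the right side is at least $8\lambda\delta_s$ for all $s\geq0$ once $C_0=C_0(\theta,\gamma)$ is large enough.
\end{proof}

\end{document}
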